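\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Large-Time Asymptotics by Comparison]
{A comparison proof of the large-time asymptotics for nonconvex
Hamilton-Jacobi equations with boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barles and Mitake on the large-time
convergence of viscosity solutions of coercive, possibly nonconvex,
Hamilton-Jacobi equations with oblique derivative, state constraint or
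Dirichlet boundary conditions. It consists in writing down one subsolution
and applying the comparison principle. The three boundary conditions and the
two structure conditions on the Hamiltonian are treated together, under the
original weak assumptions on the domain and on the oblique field. One subcase
of the original Dirichlet statement is false. We give a counterexample and
prove the corrected statement.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the behavior, as $t\to\infty$, of the viscosity
solution of
\begin{equation}\tag{IB}
\left\{
\begin{aligned}
&u_t+H(x,Du)=0 &&\text{in }\Om\times(0,\infty),\\
&B(x,u,Du)=0 &&\text{on }\bO\times(0,\infty),\\
&u(\cdot,0)=u_0 &&\text{on }\cO .
\end{aligned}
\right.
\end{equation}
Here $\Om\subset\R^N$ is a bounded domain and $H\in C(\cO\times\R^N)$ is
coercive:
\begin{itemize}
\item[(A1)] $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x\in\cO$.
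\end{itemize}
The boundary condition is taken in the viscosity sense. There are three
choices of $B$, which give three problems:
\[
\begin{array}{lll}
\text{(CN)}&B(x,r,p)=\gam(x)\cdot p-g(x)&\text{(Neumann or oblique)},\\
\text{(SC)}&B(x,r,p)=-1&\text{(state constraint)},\\
\text{(CD)}&B(x,r,p)=r-g(x)&\text{(Dirichlet)}.
\end{array}
\]

We work throughout under the basic assumptions (BA) of Barles and Mitake
\cite{BM}. They require (A1), $u_0\in C(\cO)\cap W^{1,\infty}(\Om)$ and
$g\in C(\bO)$. For (CN), the boundary is $C^1$ and $\gam$ is a continuous
field with $\gam\cdot n>0$ on $\bO$, where $n$ is the outer unit normal. For
(SC) and (CD), the boundary is only $C^0$. For (CD), one also has $u_0\le g$
on $\bO$.

Let us call a function on $\cO$, or on the product of $\cO$ with an interval,
\emph{regular} if it is continuous and its first distributional derivatives
are bounded. The stationary problem attached to (IB) is
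\[
H(x,Dv)=a\ \text{ in }\Om,\qquad B(x,v,Dv)=0\ \text{ on }\bO .
\]
According to the choice of $B$, it is called (E-N), (E-SC) or (D)$_a$.
The convergence theorem is a statement about the following objects:
\begin{itemize}
\item the unique regular solution $u$ of (IB);
\item the \emph{additive eigenvalue} $c_n$ (resp.\ $c_{sc}$), that is, the
unique $a\in\R$ for which (E-N) (resp.\ (E-SC)) has a regular solution.
\end{itemize}
Their existence belongs to the setting of the problem. It is obtained by
classical methods \cite{I0,LPV,L,CL}, and is recorded under (BA) in
\cite[Theorems 1.1 and 1.2]{BM}. We use no other result of \cite{BM}. The
question is whether, for the appropriate constant $c$,
\begin{equation}\label{conv}
u(x,t)+ct\to u_\infty(x)\quad\text{uniformly on $\cO$ as }t\to\infty .
\end{equation}

Let us recall the earlier work. Without boundary, \eqref{conv} was first
proved by Namah and Roquejoffre \cite{NR} and by Fathi \cite{F}. Fathi's
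dynamical method for convex Hamiltonians was developed by Roquejoffre
\cite{R} and by Davini and Siconolfi \cite{DS}, and was applied to the three
problems above by Mitake \cite{M1,M2} and Ishii \cite{I2}. The adjoint method
of \cite{CGMT} gives another proof for uniformly convex Hamiltonians. Barles
and Souganidis \cite{BS} reached nonconvex Hamiltonians by showing, with PDE
arguments, that $u+ct$ becomes monotone in time as $t\to\infty$; see also the
notes \cite{B}. This approach was extended to (IB) in \cite{BM} and to
nonlinear boundary conditions in \cite{BIM1}. Barles, Ishii and Mitake
\cite{BIM2} then simplified it in the periodic setting. Theirs is the
simplest proof for nonconvex Hamiltonians that we know of, and the closest to
ours.

The structure conditions are as follows, with $H_a:=H-a$. In each of them one
asks for $\eta_0>0$ and for constants $\psi_\eta>0$, $0<\eta\le\eta_0$, such
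that the implication holds for all such $\eta$, all $x\in\cO$ and all
$p,q\in\R^N$.
\begin{itemize}
\item[(A2)$_a^+$] If $H_a(x,p+q)\ge\eta$, $H_a(x,q)\le0$ and $0<\mu\le1$, then
\[
\mu H_a(x,p/\mu+q)\ge H_a(x,p+q)+\psi_\eta(1-\mu).
\]
\item[(A2)$_a^-$] If $H_a(x,p+q)\le-\eta$, $H_a(x,q)\le0$ and $\mu\ge1$, then
\[
\mu H_a(x,p/\mu+q)\le H_a(x,p+q)-\psi_\eta(\mu-1)/\mu .
\]
\end{itemize}
We have written (A2)$_a^-$ as in \cite{BIM1}. In \cite{BM} it is printed with
$H_a(x,q)\ge0$. That version implies the present one (see Section
\ref{sec:rem}), so both are covered.

\begin{thm}[Large-Time Asymptotics]\label{thm:main}
Assume {\rm(BA)}.

\noindent{\rm(i)} {\bf (Neumann/oblique derivative problem)}
Under {\rm(A2)}$^+_{c_n}$ or {\rm(A2)}$^-_{c_n}$, \eqref{conv} holds with
$c=c_n$ and a regular solution $u_\infty$ of {\rm(E-N)}.

\noindent{\rm(ii)} {\bf (State constraint problem)}
Under {\rm(A2)}$^+_{c_{sc}}$ or {\rm(A2)}$^-_{c_{sc}}$, \eqref{conv} holds
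with $c=c_{sc}$ and a regular solution $u_\infty$ of {\rm(E-SC)}.

\noindent{\rm(iii)} {\bf (Dirichlet problem)}

\noindent{\rm(iii-a)} Let $c_{sc}>0$. Under {\rm(A2)}$^+_{c_{sc}}$ or
{\rm(A2)}$^-_{c_{sc}}$, \eqref{conv} holds with $c=c_{sc}$ and a regular
solution $u_\infty$ of {\rm(E-SC)}.

\noindent{\rm(iii-b)} Let $c_{sc}\le0$. Under {\rm(A2)}$^+_{c_{sc}}$,
{\rm(A2)}$^+_{0}$ or {\rm(A2)}$^-_{0}$, \eqref{conv} holds with $c=0$ and a
regular solution $u_\infty$ of {\rm(D)}$_0$.
\end{thm}

This contains all of \cite[Theorem 1.3]{BM} except one subcase: the Dirichlet
problem with $c_{sc}<0$ under (A2)$^-_{c_{sc}}$. In that subcase the
statement is false, as Proposition \ref{prop:counter} shows. When $c_{sc}<0$,
the argument of \cite{BM} in fact uses (A2)$^\pm_0$, and these conditions are
included in (iii-b).

Here is the idea of the proof, for $c=0$ and the sign $+$. Following
\cite{BS}, it suffices to show that a limit $U$ of time translates of $u$ is
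monotone in $t$. Let $Z$ be the smallest function above $U$ with
$Z_t\ge-\eta$. It is a subsolution, and $Z_t=-\eta$ wherever $Z>U$, so
$H(x,DZ)\le\eta$ there. If $v\le U$ is a stationary subsolution, the
structure condition then says that $z=\mu Z+(1-\mu)v$ is a \emph{strict}
subsolution on that set. Since $z$ is bounded and exists for all negative
times, comparison gives $z\le U$. Letting $\mu\to1$ yields $U_t\ge-\eta$.

The inequality $z\le U$ involves the same linear combination of two values of
the solution and of $v$ as the auxiliary function of \cite{BIM2}, which
replaced the quotient used in \cite{BS,BM,BIM1}. In all these papers the
auxiliary function is a new unknown. One derives a differential inequality
for it by tripling the variables and then studies that inequality; in
\cite{BM} the derivation is redone for each boundary condition. The new point
here is to maximize over the time variable of the \emph{subsolution} term.
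The supersolution term then leaves the supremum, and what remains is a
subsolution of the original problem. So there is no auxiliary equation and no
tripling. The variables are doubled once, in a sum rule which also gives the
comparison principle. The two ingredients of $z$ are classical: $Z$ is a
sup-convolution in time, and the convex combination with $v$ is the device of
Ishii \cite{I1}.

The plan is as follows. Section \ref{sec:norm} normalizes the problem.
Section \ref{sec:mono} deduces the monotonicity of $U$ from a key lemma,
which is proved in Section \ref{sec:key}. Theorem \ref{thm:main} is proved in
Section \ref{sec:conv}, and Section \ref{sec:rem} contains the
counterexample. The Appendix proves the comparison principle and two
elementary facts about the boundary.

\medskip
\noindent{\bf Notations.}
We write $X=(x,t)$ and $\nabla=(D,\partial_t)$. The set $D^+f(X)$ consists of
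the vectors $(p,a)=\nabla\varphi(X)$, where $\varphi$ is $C^1$ near $X$ and
$f-\varphi$ has a local maximum at $X$ relative to the domain of $f$. Also
$D^-f:=-D^+(-f)$. A function $w$ is a \emph{subsolution at $X$} if every
$(p,a)\in D^+w(X)$ satisfies
\[
a+H(x,p)\le0,\qquad\text{or else}\qquad x\in\bO\ \text{ and }\
B(x,w(X),p)\le0 .
\]
We call the second possibility the \emph{boundary alternative}.
Supersolutions are defined with $D^-$ and the opposite inequalities. Locally
uniform limits of solutions are solutions \cite[Sections 6 and 7]{CIL}. Note
that $B$ is nondecreasing in its second argument. Near a boundary point we
use coordinates in which $\Om=\{\rho<0\}$, where $\rho(x)=b(x')-x_N$ and $b$
is $C^0$ or $C^1$ according to (BA).

\section{Additive Eigenvalue and Normalization}\label{sec:norm}

For (CN), put $c_*:=c_n$ and fix a regular solution $v$ of (E-N). For (SC)
and (CD), put $c_*:=c_{sc}$ and fix a regular solution $v$ of (E-SC). Let $c$
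be the constant in Theorem \ref{thm:main}. Thus $c=c_*$, except for (CD),
where $c=\max\{c_*,0\}$.

\begin{prop}[Boundedness]\label{prop:bound}
The function $u+ct$ is bounded.
\end{prop}

\begin{proof}
For large $M$, the function $v-M-ct$ is a subsolution of (IB). If $c=c_*$,
then $v+M-ct$ is a supersolution. Otherwise we are in (CD) with $c=0$, and
$p_0\cdot x+M$ is a supersolution when $p_0$ is chosen, by (A1), with
$H(\cdot,p_0)\ge0$. Apply Theorem \ref{thm:comp}.
\end{proof}

The structure conditions will be used only through the next lemma. Its
conclusion is a form of the conditions (A6)$_\pm$ of \cite{BIM2}.

\begin{lem}\label{lem:S}
Set $\sig:=1$ if {\rm(A2)}$^+_{c_*}$ or {\rm(A2)}$^+_c$ is assumed, and
$\sig:=-1$ if {\rm(A2)}$^-_c$ is assumed. For $0<\eta\le\eta_0$ and
$0<\mu<1$ there is $\psi>0$ such that
\begin{equation}\label{S}
\left.
\begin{aligned}
H_c(x,p)&\le\sig\eta\\
H(x,q)&\le c_*
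\end{aligned}
\right\}
\ \Longrightarrow\
H_c\bigl(x,\mu p+(1-\mu)q\bigr)\le\sig\mu\eta-\psi .
\end{equation}
\end{lem}

\begin{proof}
By (A1), the triples $(x,p,q)$ satisfying the left-hand side form a compact
set. So it is enough to show that $H_c(x,r)<\sig\mu\eta$ for
$r:=q+\mu(p-q)$.

Assume (A2)$^+_a$ with $a\in\{c_*,c\}$. If $H_a(x,r)\le0$ we are done, since
$a\le c$. Otherwise (A2)$^+_a$, applied to $r-q$ and $q$, gives
$H_a(x,r)<\mu H_a(x,p)$. As $a\le c$, this implies
$H_c(x,r)<\mu H_c(x,p)\le\mu\eta$.

Assume (A2)$^-_c$. Applied to $p-q$ and $q$ with the parameter $1/\mu$, it
gives $H_c(x,r)<\mu H_c(x,p)\le-\mu\eta$.
\end{proof}

For (CD) with $c_{sc}>0$, Proposition \ref{prop:bound} shows that $u<g$ on
$\bO$ for large $t$. From then on $u$ solves (SC), so (iii-a) follows from
(ii). In the remaining Dirichlet case $c=0$. For (CN) and (SC) we replace $u$
by $u+ct$ and $H$ by $H_c$. Hence, in Sections \ref{sec:mono} to
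\ref{sec:conv}, \emph{we assume that $c=0$, that $u$ is bounded, and that
\eqref{S} holds.}

\section{Monotone Property of Entire Solutions}\label{sec:mono}

An \emph{entire solution} is a bounded regular function on $\cO\times\R$
which solves the equation and the boundary condition of (IB) for all
$t\in\R$.

\begin{thm}[Monotone Property]\label{thm:mono}
If $U$ is an entire solution, then $t\mapsto\sig U(x,t)$ is nondecreasing for
each $x\in\cO$.
\end{thm}

Subtracting a constant from $v$, we may suppose that $v\le U$. Fix $\eta$,
$\mu$ and $\psi$ as in \eqref{S} and define
\[
Z(x,t):=\max_{h\ge0}\bigl\{U(x,t-\sig h)-\eta h\bigr\},\qquad
z:=\mu Z+(1-\mu)v .
\]
The maximum is attained because $U$ is bounded. Both functions are bounded
and regular (see Lemma \ref{lem:reg}), and $U\le Z$, $z\le Z$.

\begin{lem}[Key Lemma]\label{lem:key}
At each point where $Z>U$, the function $z$ is a subsolution of
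$z_t+H(x,Dz)=-\psi$ with the boundary condition of {\rm(IB)}.
\end{lem}

The lemma is proved in the next section. We first show how it gives the
theorem.

\begin{proof}[Proof of Theorem {\rm\ref{thm:mono}}]
Fix $T\in\R$ and set $w:=z+\psi\,(t-T)$ for $t\le T$. Since $w\le z\le Z$,
Lemma \ref{lem:key} shows that $w$ is a subsolution wherever $w>U$ and $t<T$.
Since $z$ and $U$ are bounded, $w\le U$ at all sufficiently negative times.
The comparison principle, Theorem \ref{thm:comp}, gives
$z(\cdot,T)\le U(\cdot,T)$. In other words,
\[
\mu\bigl(U(x,T-\sig h)-\eta h\bigr)+(1-\mu)v(x)\le U(x,T)
\qquad(x\in\cO,\ h\ge0).
\]
Letting $\mu\to1$ and $\eta\to0$, we get $U(x,T-\sig h)\le U(x,T)$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

\subsection{A Sum Rule}
Part (i) below is the usual doubling of variables \cite{CIL}. Part (ii) says
that if the Neumann boundary alternative fails for a sum, it can be made to
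fail for both terms. As in \cite{BM}, we use a matrix of the kind found in
Lions and Sznitman \cite{LS}.

\begin{lem}\label{lem:sum}
Let $E_2\subset E_1\subset\R^{N+1}$ be closed and let $X=(x,t)\in E_2$. Let
$f_i$ be continuous near $X$ in $E_i$, with $f_1$ Lipschitz, and let
$(p,a)\in D^+(f_1+f_2)(X)$.

\noindent{\rm(i)} For $i=1,2$ there are points $X_i^k=(x_i^k,t_i^k)\to X$ in
$E_i$ and vectors $(p_i^k,a_i^k)\in D^+f_i(X_i^k)$ which converge to limits
$(p_i,a_i)$ with $p_1+p_2=p$ and $a_1+a_2=a$.

\noindent{\rm(ii)} In the setting of {\rm(CN)}, suppose that
$E_1=E_2=\cO\times\R$, that $x\in\bO$, and that
$\gam(x)\cdot p>(\lam_1+\lam_2)g(x)$ for some $\lam_1,\lam_2\in\R$. Then the
sequences can be chosen so that
\[
\gam(x_i^k)\cdot p_i^k>\lam_i\,g(x_i^k)\quad\text{whenever }x_i^k\in\bO .
\]
\end{lem}

\begin{proof}
(i) Choose $\varphi$ with $\nabla\varphi(X)=(p,a)$ such that
$f_1+f_2-\varphi$ has a strict maximum at $X$ over $E_2\cap K$, where $K$ is
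a small closed ball centered at $X$. Write $\varphi=\varphi_1+\varphi_2$ with
any linear $\varphi_2$, and let $A$ be any positive definite symmetric
matrix. Let $(X_1^k,X_2^k)$ maximize
\[
(f_1-\varphi_1)(Y_1)+(f_2-\varphi_2)(Y_2)
-\frac k2A(Y_1-Y_2)\cdot(Y_1-Y_2)
\]
over $Y_i\in E_i\cap K$. Comparing with the value at $(X_2^k,X_2^k)$ and
using that $f_1$ is Lipschitz, we get $|X_1^k-X_2^k|=O(1/k)$. Comparing with
the value at $(X,X)$, we then get $X_i^k\to X$, because the maximum is
strict. Hence, for large $k$ and $\{i,j\}=\{1,2\}$,
\[
(p_i^k,a_i^k):=\nabla\varphi_i(X_i^k)+kA(X_i^k-X_j^k)\in D^+f_i(X_i^k).
\]
These vectors are bounded and their sum tends to $(p,a)$. Pass to a
subsequence.

(ii) By hypothesis, $\varphi_2$ can be chosen so that
$\gam(x)\cdot D\varphi_i(X)>\lam_ig(x)$ for both $i$. With
$\bar\gam:=(\gam(x),0)$ and $\bar n:=(n(x),0)$, take
\[
A:=I-\frac{\bar\gam\otimes\bar\gam}{|\bar\gam|^2}
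+\frac{\bar n\otimes\bar n}{\bar n\cdot\bar\gam}.
\]
This matrix is positive definite because $\bar n\cdot\bar\gam>0$, and
$A\bar\gam=\bar n$. If $x_i^k\in\bO$, then, since $\rho$ is $C^1$,
\[
0\le\rho(x_i^k)-\rho(x_j^k)=|D\rho(x)|\,n(x)\cdot(x_i^k-x_j^k)+o(1/k).
\]
For these $k$ we therefore have
\[
\gam(x)\cdot p_i^k=\gam(x)\cdot D\varphi_i(X_i^k)+k\,n(x)\cdot(x_i^k-x_j^k)
\ge\gam(x)\cdot D\varphi_i(X)-o(1).
\]
As $p_i^k$ is bounded and $\gam$, $g$ are continuous, the claim holds for
large $k$.
\end{proof}

\subsection{The Strict Subsolution}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key}}]
\emph{Step 1.} Let $Z>U$ at $(x,t)$ and let $(p,a)\in D^+Z(x,t)$. The maximum
defining $Z(x,t)$ is attained at some $h>0$. The function
$U(\cdot,\cdot-\sig h)-\eta h$ touches $Z$ from below at $(x,t)$, so
$(p,a)\in D^+U(x,t-\sig h)$. Taking $h+\tau$ in the definition of $Z$ gives
\[
Z(x,t+\sig\tau)\ge Z(x,t)-\eta\tau\qquad\text{for }|\tau|\le h ,
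\]
so $a=-\sig\eta$. Since $U$ is a subsolution, we conclude that
\begin{equation}\label{step1}
a=-\sig\eta\quad\text{and}\quad H(x,p)\le\sig\eta,
\end{equation}
provided that $x\in\Om$ or, for (CN), that $x\in\bO$ and
$\gam(x)\cdot p>g(x)$.

\emph{Step 2.} Let $Z>U$ at $X=(x,t)$ and let $(p,a)\in D^+z(X)$. If
$x\in\bO$, the boundary alternative is automatic for (SC). It also holds for
(CD), because $U\le g$ on $\bO\times\R$ by Lemma \ref{lem:dir}, and hence
$z\le Z\le g$ there. So we may assume that $x\in\Om$, or that we are in (CN)
with $x\in\bO$ and $\gam(x)\cdot p>g(x)$. In both cases $Z$ is Lipschitz near
$X$.

Apply Lemma \ref{lem:sum} to $f_1=\mu Z$ and $f_2=(1-\mu)v$, with
$\lam_1=\mu$ and $\lam_2=1-\mu$ if $x\in\bO$. As $\{Z>U\}$ is relatively
open, \eqref{step1} applies to $\mu^{-1}(p_1^k,a_1^k)$ for large $k$.
Likewise $a_2^k=0$ and $H(x_2^k,(1-\mu)^{-1}p_2^k)\le c_*$. In the limit we
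obtain $\hat p,\hat q\in\R^N$ with
\[
a=-\sig\mu\eta,\quad p=\mu\hat p+(1-\mu)\hat q,\quad
H(x,\hat p)\le\sig\eta,\quad H(x,\hat q)\le c_* .
\]
By \eqref{S}, $a+H(x,p)\le-\psi$.
\end{proof}

\section{Convergence}\label{sec:conv}

The passage from monotonicity to convergence is that of \cite{BS,BIM2}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
The function $u$ is bounded, and it is uniformly continuous by Lemma
\ref{lem:reg}. By the Arzel\`a-Ascoli theorem and stability, there are times
$t_j\to\infty$ such that $u(\cdot,\cdot+t_j)$ converges locally uniformly on
$\cO\times\R$ to an entire solution $U$. By Theorem \ref{thm:mono}, $U$ is
monotone in $t$. Being bounded and uniformly continuous, $U(\cdot,t)$
converges uniformly as $t\to\infty$ to a regular function $u_\infty$. By
stability, $u_\infty$ solves the stationary problem with $a=0$.

Let $\ep>0$. Taking first $t$ and then $j$ large, we find a time $s=t+t_j$ at
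which
\[
u_\infty-\ep\le u(\cdot,s)\le u_\infty+\ep\quad\text{on }\cO .
\]
The two bounds are a subsolution and a supersolution. By Theorem
\ref{thm:comp}, the inequalities persist at all later times.
\end{proof}

\section{Remarks on Assumption (A2)$^-$}\label{sec:rem}

\subsection{The Two Versions}
Suppose that (A2)$_a^-$ holds as printed in \cite{BM}, with $H_a(x,q)\ge0$ in
place of $H_a(x,q)\le0$. Then $H_a\ge0$ everywhere. Indeed, if $H_a(x,r)<0$,
use (A1) to choose $q$ with $H_a(x,q)>0$, and put $p:=r-q$. The condition
gives $\mu H_a(x,p/\mu+q)<0$ for all $\mu\ge1$, whereas the left-hand side
tends to $+\infty$ with $\mu$. Conversely, when $H_a\ge0$ both versions hold
vacuously. So the printed version is equivalent to $H_a\ge0$ and implies
ours.

\subsection{The Dirichlet Problem with $c_{sc}<0$}
The following example is a rotating analogue of the traveling waves used in
\cite{BS} to show that convergence can fail.

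\begin{prop}\label{prop:counter}
There are data for {\rm(CD)} satisfying {\rm(BA)}, $c_{sc}=-1$ and both
versions of {\rm(A2)}$^-_{c_{sc}}$, for which $u(\cdot,t)$ has no limit as
$t\to\infty$.
\end{prop}

\begin{proof}
Let $\Om$ be the unit disk in $\R^2$, $g:=0$, $x^\perp:=(-x_2,x_1)$ and
\[
H(x,p):=\max\bigl\{-1,\ x^\perp\cdot p+3(|p|-1)^+(|p|-3)\bigr\}.
\]
Then $H$ is continuous and coercive, $H\ge-1$, and $H(x,p)=-1$ when $|p|=2$.
Hence $2x_1$ solves (E-SC) with $a=-1$, so $c_{sc}=-1$, and (A2)$^-_{-1}$ is
vacuous in both versions. Consider
\[
u(x,t):=\tfrac12(1-|x|^2)(x_1\cos t+x_2\sin t).
\]
We have $|Du|\le\frac12(1+|x|^2)\le1$, so $H(x,Du)=x^\perp\cdot Du=-u_t$.
Also $u=0$ on $\bO$. Thus $u$ is the solution of (CD) with $u_0=u(\cdot,0)$,
and it is periodic and nonconstant in time.
\end{proof}

\section{Appendix: Regularity and Comparison Results for (IB)}

The results below are standard in nature. We prove them because the boundary
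and the field $\gam$ have little regularity. The boundary devices are those
of the Appendix of \cite{BM}; for Lemma \ref{lem:reg} see also \cite{IM}.
Nothing here depends on the structure conditions or on the normalization.

\subsection{Regular Functions}
Let $w$ be regular, with $|Dw|,|w_t|\le L$. Then $w$ is $L$-Lipschitz in $t$,
so $|a|\le L$ for $(p,a)\in D^+w(x,t)$ when $t$ is an interior time. It is
Lipschitz near each point with $x\in\Om$, and also near the boundary when
$\bO$ is $C^1$.

\begin{lem}\label{lem:reg}
The function $w$ has a modulus of continuity depending only on $L$ and $\Om$.
\end{lem}

\begin{proof}
By compactness it suffices to consider $x,y\in\cO$ near a given boundary
point. For small $\al>0$, the segments $(x,x+\al e_N]$ and $(y,y+\al e_N]$
lie in $\Om$. So does $[x+\al e_N,y+\al e_N]$, if $|x-y|$ is small in terms
of $\al$ and of the modulus of $b$. Then
$|w(x,t)-w(y,t)|\le2L\al+L|x-y|$.
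\end{proof}

\begin{lem}\label{lem:dir}
For {\rm(CD)}, if $w$ is a subsolution near $X_0=(x_0,t_0)$ and $x_0\in\bO$,
then $w(X_0)\le g(x_0)$.
\end{lem}

\begin{proof}
For large $k$, the point $y_k:=x_0-k^{-2}e_N$ is not in $\cO$. Let $X_k$
maximize $w-k|x-y_k|-k(t-t_0)^2$ over a small compact neighborhood of $X_0$
in $\cO\times\R$. Comparison with the value at $X_0$ shows that
$X_k\to X_0$. We obtain $(p_k,a_k)\in D^+w(X_k)$ with $|p_k|=k$ and
$|a_k|\le L$. By (A1), $a_k+H(x_k,p_k)>0$ for large $k$. Hence $x_k\in\bO$
and $w(X_k)\le g(x_k)$. Let $k\to\infty$.
\end{proof}

\subsection{Comparison Principle}

\begin{thm}\label{thm:comp}
Let $w$ and $W$ be regular on $\cO\times[S,T]$. Assume that, at each point of
$\cO\times(S,T)$ where $w>W$, the function $w$ is a subsolution and $W$ is a
supersolution. If $w\le W$ at $t=S$, then $w\le W$ on $\cO\times[S,T]$.
\end{thm}

\begin{proof}
Suppose not. For small $\ep>0$, the function $w-W-\ep/(T-t)$ has a positive
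maximum at some $X_0=(x_0,t_0)$ with $S<t_0<T$. Put
$\varphi(X):=\ep/(T-t)+|X-X_0|^2$. Then $w-W-\varphi$ has a strict maximum at
$X_0$, and $\nabla\varphi(X_0)=(0,\kappa)$ with $\kappa>0$. All maxima below
are taken over a fixed small compact neighborhood of $X_0$ in $\cO\times\R$,
on which $w>W$.

We claim that for small $\al>0$ there are $x_\al,y_\al\in\cO$ and vectors
$(p_i,a_i)$, depending on $\al$, such that
\begin{equation}\label{two}
a_1+H(y_\al,p_1)\le0\le-a_2+H(x_\al,-p_2),\qquad |a_1|\le L,
\end{equation}
and such that $x_\al,y_\al\to x_0$ and $(p_1+p_2,a_1+a_2)\to(0,\kappa)$ as
$\al\to0$. Granting this, $p_1$ is bounded by (A1), and so
\[
a_1+a_2\le H(x_\al,-p_2)-H(y_\al,p_1)\to0 .
\]
This contradicts $\kappa>0$. It remains to prove the claim.

\emph{Case 1: $x_0\in\Om$, or the problem is {\rm(SC)} or {\rm(CD)}.}
Set $w^\al(x,t):=w(x+\al e_N,t)$. The function $w^\al-W-\varphi$ has a
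maximum at a point $X_\al=(x_\al,t_\al)$, and $X_\al\to X_0$. Since
$y_\al:=x_\al+\al e_N\in\Om$, the function $w^\al$ is defined and Lipschitz
on a full neighborhood of $X_\al$. Apply Lemma \ref{lem:sum}(i) with
$E_1=\R^{N+1}$, $E_2=\cO\times\R$, $f_1=w^\al$ and $f_2=-W$. Only interior
points of $\Om$ occur for $w$. The boundary alternative fails for $W$: for
(SC) because $B=-1$, and for (CD) because $W<w\le g$ by Lemma \ref{lem:dir}.
This gives \eqref{two}.

\emph{Case 2: $x_0\in\bO$ and the problem is {\rm(CN)}.}
The function $w-W-\varphi-\al\rho$ has a maximum at a point
$X_\al=(x_\al,t_\al)$, and $X_\al\to X_0$. If $x_\al\in\bO$, then
$\rho(x_\al)=\rho(x_0)=0$, which forces $X_\al=X_0$. In that case
\[
\gam(x_0)\cdot D(\varphi+\al\rho)(X_0)=\al\,\gam(x_0)\cdot D\rho(x_0)>0 .
\]
Apply Lemma \ref{lem:sum} to $f_1=w$ and $f_2=-W$, with $\lam_1=1$ and
$\lam_2=-1$ if $x_\al\in\bO$. The boundary alternative fails for both
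functions, and we get \eqref{two} with $y_\al=x_\al$.
\end{proof}

\end{document}
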